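\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{stat}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\newtheorem{prob}[thr]{Problem}
\theoremstyle{remark}
\newtheorem{observ}[thr]{Observation}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\ER{\exists\R}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The complexity of isometric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isometric dimension of a finite metric space is the least dimension of a real normed space that contains it isometrically; the norm is not given in advance. We prove that deciding whether this dimension is at most $d$ is complete for the existential theory of the reals, for every fixed $d\geq2$. For unweighted graphs, the problem is NP-hard for every fixed $d\geq4$. We also show that the isometric dimension of a metric space cannot be approximated within any function of the optimum unless $\mathrm{P}=\mathrm{NP}$.
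\end{abstract}

\maketitle

\section{Introduction}

Every metric space on $n$ points is isometric to a subset of $\ell_\infty^{n-1}$, but much smaller normed spaces are often sufficient. Low-dimensional representations of metrics are a basic tool in the design of algorithms~\cite{LLR} and a classical subject in the geometry of Banach spaces~\cite{Mat}; see~\cite{Naor} for a survey. This paper deals with the following invariant, which was studied by Linial, London and Rabinovich~\cite{LLR}.

\begin{defn}\label{defdim}
The \textit{isometric dimension} $\dim X$ of a finite metric space $X$ is the least $d$ such that $X$ embeds isometrically into some $d$-dimensional real normed space. The isometric dimension of a connected graph is that of its shortest-path metric.
\end{defn}

For example, the complete graph on $n$ vertices has dimension $\lceil\log_2n\rceil$, and every tree on $n$ vertices has dimension $O(\log n)$, see~\cite{LLR}. The invariant can be computed by a decision procedure for the reals, because only finitely many supporting functionals of the unknown norm matter. This method takes exponential time even when $d$ is fixed, although the case $d=1$ is trivial.

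\begin{quest}\label{que1}
Can the condition $\dim X\leq d$ be tested in polynomial time for every fixed $d$? Is this possible at least for graphs?
\end{quest}

If exact computation is hard, one may still hope to find an embedding whose dimension is controlled by the optimal one.

\begin{quest}\label{que2}
Are there a function $\psi$ and a polynomial-time algorithm that returns a number between $\dim X$ and $\psi(\dim X)$?
\end{quest}

To our knowledge, both questions have been open. The earlier results concern a \textit{prescribed} norm. Isometric embeddability into a Euclidean space of given dimension is tested by linear algebra, while embeddability into $\ell_1$ of unrestricted dimension is NP-complete~\cite{AD}. The result closest to ours is due to Edmonds~\cite{Edm}, who proved that embeddability is decidable in polynomial time for $\ell_\infty^2$ and NP-complete for $\ell_\infty^3$. Embeddings of graphs into $\ell_\infty^d$ are studied in~\cite{FN}. Matou\v{s}ek and Sidiropoulos~\cite{MS} proved that the least distortion of an embedding into Euclidean $d$-space is hard to approximate; their theorems do not allow the algorithm to use additional dimensions.

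Hardness in the Euclidean plane is known when only \textit{some} of the distances are given. This problem is NP-hard~\cite{Saxe} and in fact complete for $\ER$~\cite{Sch}. Here $\ER$ is the class of problems that reduce in polynomial time to deciding an existential sentence over the reals; one has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, see~\cite{SCM}. In Definition~\ref{defdim} all the distances are given. We will see that the freedom to choose the norm can play the part of the missing distances.

We denote metrics by $\rho$, the Euclidean length by $|z|$, and the inner product by $\la y,z\ra$. In the plane, $J$ is the rotation by a right angle, and $y\wedge z=\la Jy,z\ra$ is the determinant. The direct sum of normed spaces with the maximum of the two norms is $E\oplus_\infty E'$. A rational number is \textit{short} if its bit length is bounded by a fixed polynomial in the length of the input.

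\section{Preliminaries}\label{prelim}

We answer both questions in the negative, assuming $\mathrm{P}\neq\mathrm{NP}$. The main result is the $\ER$-completeness of the following problem for every fixed $d\geq2$.

\begin{prob}\label{probmain} ISOMETRIC $d$-DIMENSION ($d$-DIM).

Given a finite metric space $X$ with integer distances written in binary.

Question: Is $\dim X\leq d$?
\end{prob}

Rational distances are equally acceptable, since denominators can be cleared. We begin by describing embeddings in terms of functionals.

\begin{lem}\label{lemfunc}
Let $X$ be finite, and let $\rho$ be a symmetric function on $X\times X$ that vanishes exactly on the diagonal. Then $\rho$ is a metric of isometric dimension at most $d$ if and only if there are a map $p:X\to\R^d$ and a finite set $\Phi$ of linear functionals such that
$$\rho(u,v)=\max_{\varphi\in\Phi}|\varphi(p(u)-p(v))|\quad\text{for all }u,v\in X.$$
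One functional for each pair of points is sufficient.
\end{lem}

\begin{proof}
Given an embedding, take a norming functional for each difference $p(u)-p(v)$. Conversely, $\max_\varphi|\varphi|$ is a seminorm, and we pass to the quotient by its kernel.
\end{proof}

All our lower bounds on the dimension come from the next lemma.

\begin{lem}\label{lemgeo}
Let $a,c$ be distinct points of a subset $X$ of a normed space. There is an affine function $f$, with linear part of norm one, such that $f(v)=\rho(a,v)$ for every $v\in X$ satisfying $\rho(a,v)+\rho(v,c)=\rho(a,c)$.
\end{lem}

\begin{proof}
Take $\varphi$ of norm one with $\varphi(c-a)=\rho(a,c)$, and put $f(v)=\varphi(v-a)$. The inequalities $\varphi(v-a)\leq\rho(a,v)$ and $\varphi(c-v)\leq\rho(v,c)$ add up to an equality, so both are equalities.
\end{proof}

\begin{thr}\label{thrmember}
The $d$-DIM problem belongs to $\ER$.
\end{thr}

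\begin{proof}
The condition in Lemma~\ref{lemfunc} is an existential sentence of polynomial length in the coordinates of the points and the functionals.
\end{proof}

\begin{stat}\label{susp}
Let $M>0$ be at least the diameter of $X$. Let $X'$ be obtained by adding points $a,c$ with $\rho(a,c)=2M$ and $\rho(a,v)=\rho(c,v)=M$ for all $v\in X$. Then $\dim X'=\dim X+1$.
\end{stat}

\begin{proof}
If $X\subset E$ and $v_0\in X$, place $a,c$ at $(v_0,\pm M)$ in $E\oplus_\infty\R$. Conversely, in any embedding of $X'$ the set $X$ lies in a hyperplane, by Lemma~\ref{lemgeo}.
\end{proof}

We will often need to choose points in general position.

\begin{observ}\label{generic}
Given a list of nonzero rational polynomials of bounded degree and a rational box with nonempty interior, one can find in polynomial time a rational point of the box at which none of them vanishes. Indeed, fix the variables one at a time. Each polynomial becomes identically zero for boundedly many values of the current variable, so it is enough to try polynomially many equally spaced values.
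\end{observ}

We also use without further comment that a nonzero short number has absolute value at least $2^{-\mathrm{poly}}$. Consequently, a strict inequality between explicit expressions of bounded degree in short numbers survives all perturbations of some short positive size. The words ``small enough'' always refer to a short bound computed in this way.

The paper is organized as follows. In Section~\ref{secaff} we introduce \textit{affine systems}, in which a few values of unknown affine functions are prescribed at unknown points of the plane, and we reduce them to $2$-DIM. Sections~\ref{seceq} and~\ref{secpat} encode arbitrary polynomial equations by such systems. Section~\ref{secgraph} treats graphs, and Section~\ref{secgap} treats approximation; both use reductions from graph coloring. The main theorems are collected in Section~\ref{secmain}.

\section{Reducing affine systems to metric spaces}\label{secaff}

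The idea of this section is that a strictly convex norm can be modified independently in finitely many distinct directions. Therefore a distance in a direction that occurs only once imposes no local restriction on the points. We keep only those restrictions that come from flat pieces of the unit circle.

\begin{defn}\label{defpat}
A \textit{pattern} consists of a finite set $X\subset\Q^2$ and \textit{constraints} $(S_t,n_t)$, $t=1,\ldots,T$, where $S_t\subset X$ is nonempty and $n_t\in\Q^2$ is nonzero, such that

(p1) no two different segments with endpoints in $X$ are parallel;

(p2) the vectors $n_t$ are pairwise non-parallel, and a segment with endpoints in $X$ can be parallel to $n_t$ only if both endpoints are in $S_t$;

(p3) $S_t$ is the intersection of $X$ with a closed strip parallel to $n_t$.
\end{defn}

\begin{defn}\label{defaff}
An \textit{affine system} is a pattern with rational numbers $\gamma_{tv}$ given for $v\in S_t$. Its \textit{solution} is a map $p:X\to\R^2$ together with affine functions $f_t:\R^2\to\R$ such that $f_t(p(v))=\gamma_{tv}$ for all $t$ and $v\in S_t$. The system is \textit{$\delta$-admissible} if $|\gamma_{tv}-\la n_t,v\ra|\leq\delta$ for all these $t,v$. A solution is \textit{$\delta$-close} if $|p(v)-v|\leq\delta$ for all $v$ and $|\nabla f_t-n_t|\leq\delta$ for all $t$.
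\end{defn}

For each $t$ we are going to add two distant points $a_t,c_t$ to $X$, obtaining a set $Y$. The \textit{$t$-pairs} are $\{a_t,c_t\}$, the pairs $\{a_t,v\}$ and $\{c_t,v\}$ with $v\in S_t$, and the pairs in $S_t$ that are parallel to $n_t$. By~(p2), no pair is a $t$-pair for two values of $t$. The remaining pairs of distinct points of $Y$ are \textit{free}. We identify a pair with its difference vector, up to sign.

\begin{lem}\label{lemfar}
One can compute in polynomial time points $a_t,c_t\in\Q^2$ and rational numbers $k_t>0$ with the following properties, where $g_t=k_t\la n_t,\cdot\ra$.

(1) We have $g_t(a_t)<g_t(v)<g_t(c_t)$ for $v\in S_t$.

(2) We have $|g_t(z)|>|z|$ for $t$-pairs $z$, and $|g_t(z)|<|z|$ for all other pairs.

(3) No two free pairs are parallel.
\end{lem}

\begin{proof}
\textit{Step~1.} Let $o_t$ be the midpoint of two points of $S_t$ at which $n_t\wedge v$ is least and greatest. Let $w_t$ be the maximum of $|n_t\wedge(v-o_t)|$ on $S_t$. By~(p3), this expression exceeds $w_t$ at every $v\in X\setminus S_t$. For a large $R$, put
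$$a_t=o_t-R^tn_t,\qquad c_t=o_t+R^tn_t.$$

\textit{Step~2.} Let $\sigma_t(z)=|n_t\wedge z|/|\la n_t,z\ra|$ be the tangent of the angle between $z$ and the line spanned by $n_t$. We claim that, for large $R$, every $t$-pair has smaller $\sigma_t$ than every other pair. A pair that joins $a_t$ or $c_t$ to $v\in X$ satisfies
$$\lim_{R\to\infty}R^t\sigma_t=|n_t\wedge(v-o_t)|/|n_t|^2.$$
This limit is at most $w_t/|n_t|^2$ if $v\in S_t$ and is greater otherwise. The other $t$-pairs have $\sigma_t=0$. A pair that joins $a_t$ or $c_t$ to $a_s$ or $c_s$ with $s<t$ has $\sigma_t$ of order $R^{s-t}$, so $R^t\sigma_t\to\infty$. The direction of any remaining pair tends to that of some $n_s$ with $s\neq t$, or is that of a segment in $X$ not parallel to $n_t$. Its value of $\sigma_t$ is thus bounded away from zero. This proves the claim.

\textit{Step~3.} After squaring and clearing denominators, the claim and property~(1) are strict polynomial inequalities in $R$ of degree $O(T)$ with short coefficients. By Cauchy's bound on roots, they hold for a short $R$, which we fix. In particular, the points of $Y$ are distinct.

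\textit{Step~4.} Two free pairs inside $X$ are not parallel by~(p1). If one of two different pairs contains a new point, their determinant is a nonzero polynomial in the coordinates of the new points. By Observation~\ref{generic}, we can move the new points slightly so that~(3) holds and the inequalities of Step~3 remain true.

\textit{Step~5.} The ratio $|z|/|\la n_t,z\ra|$ is an increasing function of $\sigma_t(z)$. So its values on the $t$-pairs are less than its values on the other pairs. Their squares are short rational numbers or infinite, and we find a rational $k_t$ strictly between the two groups by bisection. This gives~(2).
\end{proof}

\begin{thr}\label{thraff}
Given a pattern, one can compute in polynomial time a rational $\delta>0$ with the following property. Every $\delta$-admissible affine system on this pattern can be transformed in polynomial time into a metric space $Y$ with rational distances such that

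(1) if the system has a $\delta$-close solution, then $\dim Y\leq2$;

(2) if $\dim Y\leq2$, then the system has a solution.
\end{thr}

\begin{proof}
\textit{Step~1.} Apply Lemma~\ref{lemfar}. Assign the functional $g_t$ to every $t$-pair, and the functional $g_z=\la z,\cdot\ra/|z|$ to every free pair $z$. On any pair, the functional assigned to it is strictly greater in absolute value than all the other functionals. Indeed, on a $t$-pair $z$ we have $|g_t(z)|>|z|$, and the others are at most $|z|$. On a free pair $z$ we have $|g_z(z)|=|z|$, and the others are less than $|z|$ by properties~(2) and~(3). The squares of all these values are short rational numbers, so the inequalities have a margin of at least $2^{-\mathrm{poly}}$.

\textit{Step~2.} Put $\gamma_{ty}=\la n_t,y\ra$ for $y\in\{a_t,c_t\}$. Define $\rho(y,y')=k_t|\gamma_{ty}-\gamma_{ty'}|$ on $t$-pairs. On a free pair $z$, let $\rho$ be a rational number within $\delta$ of $|z|$. If $\delta$ is small enough, these numbers are positive, and property~(1) of Lemma~\ref{lemfar} gives, for $v\in S_t$,
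\begin{equation}\label{eqbetween}
\rho(a_t,v)=k_t(\gamma_{tv}-\gamma_{ta_t}),\qquad\rho(a_t,v)+\rho(v,c_t)=\rho(a_t,c_t).
\end{equation}
If $\rho$ is a metric, we output $(Y,\rho)$. Otherwise we output a fixed space of dimension three, which exists by Proposition~\ref{susp}.

\textit{Step~3.} Suppose there is a $\delta$-close solution. In this step, the constants in $O(\delta)$ are short and depend only on the pattern. As $S_t$ is nonempty, $f_t$ differs from $\la n_t,\cdot\ra$ by $O(\delta)$ on $Y$. We can therefore extend $p$ to $y\in\{a_t,c_t\}$ by moving $y$ along $n_t$ through a distance $O(\delta)$ so that $f_t(p(y))=\gamma_{ty}$. Replace $g_t$ by $k_t\la\nabla f_t,\cdot\ra$. Multiply each $g_z$ by the factor $1+O(\delta)$ that makes its absolute value on the image of $z$ equal to the prescribed distance.

Now the functional assigned to any pair gives exactly the prescribed distance on the image of that pair. All values have changed by $O(\delta)$, so the other functionals give less, by Step~1. Lemma~\ref{lemfunc} shows that $\rho$ is a metric and $\dim Y\leq2$.

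\textit{Step~4.} Suppose the output embeds into a normed plane by a map $p$. Then the output is $(Y,\rho)$. By~\eqref{eqbetween} and Lemma~\ref{lemgeo}, there is an affine function $f$ with $f(p(v))=k_t(\gamma_{tv}-\gamma_{ta_t})$ on $S_t$. The functions $f_t=f/k_t+\gamma_{ta_t}$ and the restriction of $p$ to $X$ form a solution.
\end{proof}

\section{Equations with small solutions}\label{seceq}

Theorem~\ref{thraff} requires a solution near a known configuration, so we need a hard system of equations whose solutions can be made small. The rescaling below follows Abrahamsen and Miltzow~\cite{AM}, and replacing multiplication by inversion is an idea from~\cite{AAM}.

\begin{defn}\label{defsys}
A \textit{small system} $\Sigma(\e)$ in variables $x_1,\ldots,x_n$, with a parameter $\e$, consists of

(e1) the two equations $x_1=\e$ and $x_2=0$;

(e2) equations $\alpha_ix_i+\alpha_jx_j+\alpha_kx_k=0$ with distinct $i,j,k$ and nonzero integer coefficients;

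(e3) equations $x_j(1+x_i)=x_i$ with $i\neq j$, no two of which involve the same pair of variables.
\end{defn}

\begin{lem}\label{lemsmall}
An existential sentence over the reals can be transformed in polynomial time into a small system with the following properties. If the sentence is false, $\Sigma(\e)$ has no solution for any $\e>0$. If it is true, then for all positive $\e$ below an absolute constant, $\Sigma(\e)$ has a solution with $|x_i|\leq C\e$ for all $i$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
\textit{Step~1.} By the standard reduction~\cite{AM,SCM}, we may assume that the sentence asserts the solvability of equations of the forms $y=1$, $y+y'=y''$ and $yy'=y''$. We use a bound of Basu and Roy~\cite{BR} in the form stated in~\cite[Section~3]{AM}: a satisfiable formula of length $L\geq4$ in $m$ variables has a solution of norm at most $2^{2^k}$, where $k=\lceil8m\log_2L\rceil$.

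\textit{Step~2.} Obtain $t=\e^{2^{k+1}}$ from $x_1$ by $k+1$ squarings. Replace each variable $y$ by $Y=ty$. The equations become $Y=t$, $Y+Y'=Y''$ and
$$(Y+Y')^2-(Y-Y')^2=(t+Y'')^2-(t-Y'')^2.$$
As $t\neq0$, solvability is preserved. For $\e\leq1/2$, the solution from Step~1 gives $|Y|\leq\e$. After naming the subexpressions by new variables, we have only homogeneous linear equations and squarings.

\textit{Step~3.} Put $\phi(x)=x/(1+x)$. Equation~(e3) says exactly that $x_i\neq-1$ and $x_j=\phi(x_i)$. For $x\neq\pm1$ we have $\phi(x)+\phi(-x)=-2x^2/(1-x^2)$, and hence
$$x^2=\phi\left(-\frac{\phi(x)+\phi(-x)}{2}\right).$$
Express every squaring in this way, with a new variable for each value of $\phi$. Finally, remove repeated variables from linear equations by making copies with $x-x'+x_2=0$. Split the longer equations, and add $x_2$ to those with two terms. Every solution of the resulting system gives a solution of the system from Step~2. Conversely, the small solution from Step~2 extends, and each new variable is $O(\e)$.
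\end{proof}

\section{Reducing small systems to affine systems}\label{secpat}

Fix a small system. Each variable will be represented by a point that slides along a line, and each linear equation by a point that is free to move in the plane.

Choose rational \textit{nodes} $u_i$ for the variables $x_i$, and $w_q$ for the equations $q$ of type~(e2). A segment joining two points among the nodes and the origin is called \textit{basic}. By Observation~\ref{generic}, we can assume that no two different basic segments are parallel or orthogonal. In particular, no three of these points are collinear.

For an equation $q$ of the form $\sum\alpha_ix_i=0$, the three vectors $w_q-u_i$ are pairwise non-parallel. So there are nonzero rational numbers $\beta_i$, depending on $q$, with
\begin{equation}\label{eqbeta}
\sum\beta_i(w_q-u_i)=0.
\end{equation}
We attach a parameter $\mu_z$ to every node $z$ and abbreviate $\mu_{u_i}$ to $\mu_i$.

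\begin{defn}\label{deflink}
A \textit{link} $\ell=(v,w)$ is a pair of nodes of one of the two kinds below. It has a \textit{ratio} $\lambda_\ell$, a \textit{direction} $n_\ell=w-v$, a \textit{station} $m_\ell=(w-\lambda_\ell v)/(1-\lambda_\ell)$, and an affine function $h_\ell$.

(l1) If $x_i$ occurs in an equation $q$ of type~(e2), then $(u_i,w_q)$ is a \textit{linear} link, with
$$\lambda_\ell=\frac{\alpha_i\,\mu_{w_q}}{\beta_i\,\mu_i\,(u_i\wedge w_q)},\qquad h_\ell(y)=\la n_\ell,y-m_\ell\ra.$$

(l2) For every equation $x_j(1+x_i)=x_i$, the pair $(u_i,u_j)$ is a \textit{fractional} link, with
$$\lambda_\ell=\mu_j/\mu_i,\qquad h_\ell(u_i+sn_\ell+s'Jn_\ell)=\mu_i+(\mu_j-\mu_i)s-s'.$$
\end{defn}

In both cases $h_\ell(w)=\lambda_\ell h_\ell(v)$ and $h_\ell(m_\ell)=0$. Denote by $L_\ell$ the line $h_\ell=0$. Its direction is $Jn_\ell$ for a linear link and $n_\ell+(\mu_j-\mu_i)Jn_\ell$ for a fractional one. Different links have different sets of ends. We call the origin, the nodes and the stations \textit{marked} points.

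\begin{lem}\label{lemmu}
One can choose nonzero rational parameters in polynomial time so that all $\lambda_\ell\neq1$ and the following conditions hold.

(1) The lines $L_\ell$ are not parallel to each other or to basic segments, and they contain no nodes.

(2) The marked points are distinct. A line through the origin and a node or a station contains no third marked point. The line through the ends of a link contains no marked points except these ends and the station of the link.
\end{lem}

\begin{proof}
Each condition is the non-vanishing of rational functions of bounded degree in the parameters. By Observation~\ref{generic}, it suffices to check that none of them is identically zero. Note that $\lambda_\ell$ is a nonzero constant times $\mu_w/\mu_v$. So when either parameter varies, $m_\ell$ runs over all but finitely many points of the line $vw$.

The directions $Jn_\ell$ of linear links satisfy~(1) by the choice of the nodes. The direction $n_\ell+(\mu_j-\mu_i)Jn_\ell$ is not identically parallel to a fixed nonzero vector, since $n_\ell,Jn_\ell$ is a basis. The determinant of two such directions has the nonzero constant term $n_\ell\wedge n_{\ell'}$. The value of $h_\ell$ at a fixed node is nonconstant: in~(l1) the station moves along $n_\ell$, and in~(l2) the coefficients $1-s$ and $s$ of $\mu_i$ and $\mu_j$ are not both zero.

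For~(2), it is enough to have two things. First, $m_\ell$ must avoid the line of every basic segment other than $vw$. Each such line excludes at most one position of $m_\ell$. Second, we need $m_\ell\wedge m_{\ell'}\neq0$ for $\ell\neq\ell'$. Some end of $\ell$ is not an end of $\ell'$. Varying its parameter leaves $m_{\ell'}\neq0$ fixed and moves $m_\ell$ along a line that misses the origin, so this determinant is not identically zero.
\end{proof}

Fix such parameters and a small $r>0$.

\begin{defn}\label{defX}
The set $X$ consists of the nodes, a set $F$ of three points within distance $r$ of the origin, and, for every link $\ell$, two points $A_\ell,B_\ell\in L_\ell$ within distance $r$ of $m_\ell$. The constraints $(S_t,n_t)$ are as follows:

(c1) for every variable $x_i$, one with $S_t=F\cup\{u_i\}$ and $n_t=u_i$;

(c2) for $i=1,2$, one with $S_t=F\cup\{u_i\}$ and $|n_t-u_i|\leq r$;

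(c3) for every link $\ell$, two with $S_t=F\cup\{A_\ell,B_\ell\}$ and $|n_t-m_\ell|\leq r$;

(c4) for every link $\ell=(v,w)$, one with $S_t=\{v,w,A_\ell,B_\ell\}$ and $n_t=n_\ell$.
\end{defn}

\begin{lem}\label{lempattern}
The choices in Definition~\ref{defX} can be made in polynomial time so that the result is a pattern.
\end{lem}

\begin{proof}
\textit{Step~1.} For $r=0$, part~(2) of Lemma~\ref{lemmu} says that the points of $S_t$ lie on a line parallel to $n_t$, and the other points lie off that line. So~(p3) holds for all choices if $r$ is small enough. Fix such an $r$.

\textit{Step~2.} Call the directions of the basic segments and of the lines $L_\ell$ \textit{reserved}; they are pairwise different. Starting from the nodes, add the points $A_\ell,B_\ell$ one at a time. We require that a new point $y\in L_\ell$ be different from the earlier points, lie on no other line $L_{\ell'}$, and lie on no line through two earlier points. For every earlier point $z\notin L_\ell$, we also require that the direction of $y-z$ be neither reserved nor that of an earlier segment.

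The only earlier point that can lie on $L_\ell$ is $A_\ell$. For $z\notin L_\ell$, the direction of $y-z$ is an injective function of $y\in L_\ell$. Therefore only polynomially many positions of $y$ are excluded, and we find a good one among equally spaced points near $m_\ell$. The segment $A_\ell B_\ell$ has the direction of $L_\ell$, which no other segment has.

\textit{Step~3.} Choose the points of $F$ by Observation~\ref{generic} so that the new segments have pairwise different directions that are neither reserved nor already used. Now~(p1) holds. No segment in $X$ is parallel to a vector $u_i$, and the only segment parallel to $n_\ell$ joins the ends of $\ell$. Finally, choose the vectors in~(c2) and~(c3) so that they are not parallel to each other, to any segment in $X$, or to any reserved direction. This gives~(p2).
\end{proof}

For a rational $\e>0$, we define an affine system on this pattern by $\gamma_{tv}=\la n_t,v\ra$, with a single exception: in constraint~(c2) for $i=1$, the value prescribed at $u_1$ is $\la n_t,u_1+\mu_1\e Ju_1\ra$. Note that the pattern does not depend on $\e$.

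\begin{lem}\label{lemsound}
If this affine system has a solution, then so does $\Sigma(\e)$.
\end{lem}

\begin{proof}
\textit{Step~1.} By~(p1), the set $F$ is not collinear, so the functions $1$, $\la u_1,v\ra$, $\la u_2,v\ra$ are linearly independent on $F$. By~(c1), all three are affine functions of $p(v)$. Hence $p(F)$ is not collinear. After an affine change of coordinates, we can assume that $p$ is the identity on $F$. Then $f_t=\la n_t,\cdot\ra$ for all constraints in~(c1)--(c3).

\textit{Step~2.} Write $D_z=p(z)-z$. The two constraints~(c3) have independent vectors, so $p$ fixes $A_\ell$ and $B_\ell$. By~(c1), there are real numbers $x_i$ with
\begin{equation}\label{eqslide}
D_{u_i}=\mu_ix_iJu_i.
\end{equation}
In~(c2) we have $\la n_t,Ju_i\ra\neq0$, so $x_1=\e$ and $x_2=0$.

\textit{Step~3.} Consider constraint~(c4) for $\ell=(v,w)$. The affine function $f_t-\la n_\ell,\cdot\ra$ vanishes at $A_\ell$ and $B_\ell$, so it equals $\tau h_\ell$ for some real $\tau$. The two remaining conditions of this constraint are
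\begin{equation}\label{eqlink}
\la n_\ell,D_z\ra+\tau h_\ell(z+D_z)=0,\qquad z=v,w.
\end{equation}

\textit{Step~4.} For a linear link $(u_i,w_q)$, these conditions read $(1+\tau)\la n_\ell,D_z\ra=-\tau h_\ell(z)$. Since $h_\ell(v)\neq0$, we have $\tau\neq-1$, and so $\la n_\ell,D_w\ra=\lambda_\ell\la n_\ell,D_v\ra$. By~\eqref{eqslide}, $\la n_\ell,D_v\ra=\mu_ix_i(u_i\wedge w_q)$. Therefore
\begin{equation}\label{eqlin}
\la w_q-u_i,D_{w_q}\ra=\mu_{w_q}\alpha_ix_i/\beta_i.
\end{equation}
Multiply by $\beta_i$ and sum over the three variables of $q$. By~\eqref{eqbeta}, we get $\sum\alpha_ix_i=0$.

\textit{Step~5.} For a fractional link $(u_i,u_j)$, put $\omega=u_i\wedge u_j\neq0$, and note that $\la n_\ell,Ju_i\ra=\la n_\ell,Ju_j\ra=\omega$. Let $\theta_i,\theta_j$ be the values of the linear part of $h_\ell$ at $Ju_i,Ju_j$. This linear part equals $-1$ at $Jn_\ell=Ju_j-Ju_i$, so $\theta_i-\theta_j=1$. After division by $\mu_i$ and $\mu_j$, conditions~\eqref{eqlink} become
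\begin{equation}\label{eqfrac}
\omega x_i+\tau(1+\theta_ix_i)=0,\qquad\omega x_j+\tau(1+\theta_jx_j)=0.
\end{equation}
As $(\omega,\tau)\neq0$, the determinant
$$x_i(1+\theta_jx_j)-x_j(1+\theta_ix_i)=x_i-x_j-x_ix_j$$
is zero. This is equation~(e3).
\end{proof}

\begin{lem}\label{lemcomplete}
Given a rational $\delta>0$ and the constant $C$ of Lemma~\ref{lemsmall}, one can compute in polynomial time a rational $\e_0>0$ such that, for $0<\e\leq\e_0$, the affine system is $\delta$-admissible, and it has a $\delta$-close solution whenever $\Sigma(\e)$ has a solution with all $|x_i|\leq C\e$.
\end{lem}

\begin{proof}
Let $p$ fix $F$ and all the points $A_\ell,B_\ell$. Define $D_{u_i}$ by~\eqref{eqslide}. By~\eqref{eqbeta} and equation $q$, the three linear equations~\eqref{eqlin} have a unique common solution $D_{w_q}$. Take $f_t=\la n_t,\cdot\ra$ in~(c1)--(c3), and $f_t=\la n_\ell,\cdot\ra+\tau h_\ell$ in~(c4), where
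$$\tau=-\frac{\la n_\ell,D_v\ra}{h_\ell(v)+\la n_\ell,D_v\ra}\qquad\text{or}\qquad\tau=-\frac{\omega x_i}{1+\theta_ix_i}$$
for a linear or a fractional link, respectively. The denominators are nonzero for small $\e$. Condition~\eqref{eqlink} holds at $v$ by the choice of $\tau$. It holds at $w$ by~\eqref{eqlin} in the first case, and by the vanishing of the determinant of~\eqref{eqfrac} in the second. All the displacements, the numbers $\tau$, and the change in the exceptional value are $O(\e)$, with short constants that do not depend on $\e$. So a small enough $\e_0$ works.
\end{proof}

\section{Reducing colorability to the dimension of graphs}\label{secgraph}

The distances in Section~\ref{secaff} are exponentially large after scaling, so graphs need a different construction. Given a finite set $V$ and a map $a\mapsto z_a$ from $V$ to $\Z^2$, define the \textit{conflict graph} on $V$ by joining distinct $a,b$ whenever $\|z_a-z_b\|_\infty\leq1$. The next lemma adapts the argument for unit disk graphs in~\cite{CCJ}.

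\begin{lem}\label{lemconflict}
Given the points $z_a$ with coordinates in unary, it is NP-hard to decide whether the conflict graph is $3$-colorable.
\end{lem}

\begin{proof}
Deciding $3$-colorability is NP-hard for planar graphs of maximum degree four~\cite{GJS}. Such a graph can be drawn in polynomial time in a square grid of polynomial size, with edges represented by internally disjoint grid paths~\cite{Val}. Enlarge the drawing ten times, and apply the map $(i,j)\mapsto(i+j,i-j)$, which turns $\ell_1$-distances into $\ell_\infty$-distances. Each edge is now a path with an even number of diagonal steps, and two points of the drawing are at distance one only if they are consecutive on a path.

Every path starts with ten steps in the same direction. Up to a symmetry of the lattice, the three middle points of this piece are $(0,0),(1,1),(2,2)$. Replace them by $(0,0),(1,0),(2,1),(2,2)$. This creates no further pairs at distance one, and the path becomes $z_0,\ldots,z_L$ with $L$ odd. Place two elements of $V$ at each of $z_1,z_3,\ldots,z_{L-2}$, and one element at every other point of the drawing. A $3$-coloring must give the same color to $z_0,z_2,\ldots,z_{L-1}$, and a different color to $z_L$. Conversely, any two different colors at $z_0$ and $z_L$ extend along the path.
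\end{proof}

Fix $d\geq4$, put $k=d-2$, and regard the points $z_a$ as points of $\Z^k$. Choose $z_*\in\Z^k$ at $\ell_\infty$-distance at least two from all of them. Let $R\geq4$ be an integer such that the points $z_a$ and $z_*$ lie in $[-R/2,R/2]^k$. Both $z_*$ and $R$ can be taken of polynomial magnitude.

\begin{defn}\label{defG}
The graph $G$ has the following vertices:

(g1) the points of $\Z^k\cap[-R,R]^k$, each \textit{located} at itself;

(g2) the elements $a\in V$, located at $z_a$;

(g3) six vertices $y_0,\ldots,y_5$, located at $z_*$.

\noindent Two distinct vertices are adjacent if their locations are at $\ell_\infty$-distance at most one, with two exceptions: elements of $V$ are never adjacent to each other, and $y_i,y_j$ are adjacent only if $i-j\equiv\pm1\pmod6$.
\end{defn}

If two locations are at distance $D\geq2$, then the corresponding vertices are at distance $D$ in $G$. Indeed, an edge changes the location by at most one, and there is a path of length $D$ through vertices~(g1). The exceptional non-adjacent pairs are at distance two.

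\begin{lem}\label{lemGyes}
If the conflict graph is $3$-colorable, then $\dim G\leq d$.
\end{lem}

\begin{proof}
Let $E_0$ be the plane whose unit ball is a regular hexagon with consecutive vertices $\xi_0,\ldots,\xi_5$. Neighboring vertices are at distance one, and all other pairs of vertices are at distance two. Let $\chi:V\to\{0,2,4\}$ be a proper coloring. Map $z$ to $(z,0)$, $a$ to $(z_a,\xi_{\chi(a)})$, and $y_i$ to $(z_*,\xi_i)$ in $\ell_\infty^k\oplus_\infty E_0$. The second components are always at distance at most two. If the locations are at distance at most one, the second components are at distance two precisely for the exceptional pairs, and at distance at most one otherwise. Distinct vertices with the same location have second components at distance at least one. So the map is isometric.
\end{proof}

For the converse we use a theorem of Levi~\cite{Levi}: a convex body in the plane that is not a parallelogram can be covered by three translates of its interior.

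\begin{lem}\label{lemGno}
If $\dim G\leq d$, then the conflict graph is $3$-colorable.
\end{lem}

\begin{proof}
Identify $G$ with a subset of a normed space of dimension at most $d$. In particular, $z_a$ and $z_*$ now stand for the images of the vertices~(g1) with these names.

\textit{Step~1.} Apply Lemma~\ref{lemgeo} to the vertices $-Re_j$ and $Re_j$, where $e_1,\ldots,e_k$ is the standard basis. We obtain an affine function that, at every vertex located in $[-R/2,R/2]^k$, equals $R$ plus the $j$th coordinate of the location. The linear parts of these $k$ functions are independent, as their values at the vertices $0,e_1,\ldots,e_k$ show. So their common kernel $E_0$ has dimension at most two. It contains the unit vectors $U_a=a-z_a$ and $y_i-z_*$.

\textit{Step~2.} We claim that $E_0$ does not embed isometrically into $\ell_\infty^2$. Otherwise, each of the nine pairs of vectors $y_i-z_*$ at distance two would have the values $1$ and $-1$ in some coordinate. For one coordinate, the sets of indices with these two values are not adjacent on the $6$-cycle. If both are nonempty, they contain at most four indices together, and they account for at most four pairs. Two coordinates thus account for at most eight pairs, a contradiction.

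\textit{Step~3.} So $E_0$ is a plane whose unit ball is not a parallelogram. By Levi's theorem, the ball is covered by three open balls of radius one. Color $a\in V$ by one of these balls that contains $U_a$. If $a,b$ have the same color, then $\|U_a-U_b\|<2$.

\textit{Step~4.} Let $a,b$ be adjacent in the conflict graph. They are at distance two in $G$, and each of $z_a,z_b$ is adjacent to both. Lemma~\ref{lemgeo} gives an affine function with values $0,1,1,2$ at $a,z_a,z_b,b$. Its linear part has norm one and equals $2$ at $U_b-U_a$. Hence $a$ and $b$ have different colors.
\end{proof}

\section{Reducing approximate coloring to approximate dimension}\label{secgap}

Let $H$ be a graph on $\{1,\ldots,N\}$, where $N\geq2$, and let $S_t$ consist of $t$ and its neighbors. We will force the existence of unit vectors $U_v$ and functionals of norm one whose values are prescribed only for $v\in S_t$. Hardt, Meka, Raghavendra and Weitz~\cite{HMRW} used this connection between coloring and bounded partial matrices for matrix completion. Our task is to specify all the other distances at the cost of three dimensions. For tropical matrix factorization, a partially specified coloring instance is turned into a fully specified one at a bounded cost in rank in~\cite{Shi}; the construction here is different.

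\begin{defn}\label{defbase}
Put $R=10N^2$. For $v,t\in\{1,\ldots,N\}$, define the following points and functionals in $\R^3$:
$$b_v=(v,2N^2-v^2,0),\quad n_t=(t,t^2,1),\quad a_t=-Rn_t,\quad c_t=Rn_t,$$
$$g_t(x,y,z)=2tx-y+(N^2-t^2)z.$$
The \textit{$t$-pairs} are $\{a_t,c_t\}$ and the pairs $\{a_t,b_v\}$, $\{b_v,c_t\}$ with $v\in S_t$. Their differences $2Rn_t$ and $Rn_t\pm b_v$ are the \textit{$t$-vectors}. All other pairs of the points $a_t,c_t,b_v$ are \textit{free}.
\end{defn}

\begin{lem}\label{lemnorm}
There is a norm $\nu$ on $\R^3$, whose values on the differences of these points are rational and computable in polynomial time, such that

(1) $g_t(z)>\nu(z)$ and $g_t(z)>|g_s(z)|$ for every $t$-vector $z$ and $s\neq t$;

(2) $\nu(z)>|g_t(z)|$ for every free pair $z$ and every $t$.
\end{lem}

\begin{proof}
\textit{Step~1.} We have $g_s(n_t)=N^2-(s-t)^2>0$ and $|g_s(b_v)|\leq2N^2$. Since $R>4N^2$, the second inequality in~(1) follows.

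\textit{Step~2.} Let $P$ be the convex hull of the points $\pm z/g_t(z)$, over all $t$ and all $t$-vectors $z$. These points span $\R^3$, so $P$ is the unit ball of a norm $\|\cdot\|_P$, which is computable by linear programming. By Step~1, $|g_t|\leq1$ on $P$, and the face $g_t=1$ is the convex hull of the normalized $t$-vectors. Thus $\|z\|_P\geq|g_t(z)|$, with equality exactly when $z$ or $-z$ lies in the cone $C_t$ generated by the $t$-vectors.

\textit{Step~3.} We check that no free pair lies in $\pm C_t$. The section of $C_t$ at height one is $n_t+\operatorname{conv}\{\pm b_v/R:v\in S_t\}$. It lies within $\ell_\infty$-distance $1/5$ of $n_t$. The pairs $\{b_u,b_v\}$, $\{a_r,a_s\}$, $\{c_r,c_s\}$ are horizontal, so they are not in $\pm C_t$. For $r\neq s$, the direction of $\{a_r,c_s\}$ meets height one at $(n_r+n_s)/2$. This point differs from $n_t$ by at least $1/2$ in the first coordinate if $r+s\neq2t$, and by $(r-s)^2/4\geq1$ in the second if $r+s=2t$.

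The remaining free pairs give the points $n_s\pm b_v/R$ with $v\notin S_s$. They are too far from $n_t$ if $t\neq s$. They are not in $C_s$ either, because the points $\pm b_1,\ldots,\pm b_N$ are distinct extreme points of the horizontal convex region $|y|\leq2N^2-x^2$.

\textit{Step~4.} By Steps~2 and~3, $\nu=(1-\eta)\|\cdot\|_P$ has the required properties for a small enough rational $\eta>0$.
\end{proof}

Choose a short $\e>0$ such that all inequalities in Lemma~\ref{lemnorm} hold with a margin greater than $4\e$. Put $\kappa_{tt}=1$, and $\kappa_{tv}=-1/2$ if $v$ is a neighbor of $t$.

\begin{defn}\label{defY}
The set $Y$ consists of the points $a_t,c_t$, located at themselves, and two points $v,v'$ located at $b_v$ for every vertex $v$. We define $\rho$ as follows:

(y1) $\rho(v,v')=\e$;

(y2) if the locations form a free pair $z$, the distance is $\nu(z)$;

(y3) $\rho(a_t,c_t)=g_t(c_t-a_t)$, and for $v\in S_t$,
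$$\rho(a_t,v)=g_t(b_v-a_t),\qquad\rho(v,c_t)=g_t(c_t-b_v),$$
$$\rho(a_t,v')=\rho(a_t,v)+\e\kappa_{tv},\qquad\rho(v',c_t)=\rho(v,c_t)-\e\kappa_{tv}.$$
\end{defn}

\begin{thr}\label{thrgapred}
If $H$ is $3$-colorable, then $\rho$ is a metric and $\dim Y\leq5$. If $\rho$ is a metric and $\dim Y\leq k$, then $H$ is $5^k$-colorable.
\end{thr}

\begin{proof}
Represent the three colors by Euclidean unit vectors in $\R^2$ at mutual angles $2\pi/3$, and let $\xi_v$ be the color of $v$. Then $\la\xi_t,\xi_v\ra=\kappa_{tv}$ for $v\in S_t$. Equip $\R^3\times\R^2$ with the norm
$$\|(z,\xi)\|=\max\left\{\nu(z),\ |\xi|,\ \max_t|g_t(z)+\la\xi_t,\xi\ra|\right\}.$$
Send $v'$ to $(b_v,\e\xi_v)$, and every other point to its location with second component zero. The pair $v,v'$ gets distance $\e$. The second components of any two points differ by at most $2\e$. By the choice of $\e$, the maximum is attained by $\nu$ in case~(y2), and by the term with index $t$ in case~(y3). These are the prescribed distances.

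Conversely, let $Y$ lie in a normed space of dimension at most $k$, and put $U_v=(v'-v)/\e$. These are unit vectors. Lemma~\ref{lemgeo}, applied to $a_t,c_t$, gives a functional of norm one that equals $\kappa_{tv}$ at $U_v$ for all $v\in S_t$. So $\|U_t-U_v\|\geq3/2$ for every edge $tv$. Take a maximal set of unit vectors with mutual distances greater than $1/2$. The balls of radius $1/4$ around them are disjoint and lie in the ball of radius $5/4$, so there are at most $5^k$ of them. Color $v$ by one of these vectors within distance $1/2$ of $U_v$. Vertices of the same color satisfy $\|U_t-U_v\|\leq1$, so the coloring is proper.
\end{proof}

\section{Main results}\label{secmain}

We can now determine the complexity of $d$-DIM in every dimension beyond the trivial case of the line.

\begin{thr}\label{main1}
The $d$-DIM problem is $\ER$-complete for every fixed $d\geq2$.
\end{thr}

\begin{proof}
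Membership is Theorem~\ref{thrmember}. Given an existential sentence, construct the small system of Lemma~\ref{lemsmall} and the pattern of Lemma~\ref{lempattern}. Compute $\delta$ for this pattern by Theorem~\ref{thraff}. Then choose a short $\e>0$ that is small enough for Lemmas~\ref{lemsmall} and~\ref{lemcomplete}. Theorem~\ref{thraff} transforms the resulting affine system into a metric space $Y$.

If the sentence is true, the affine system has a $\delta$-close solution by Lemma~\ref{lemcomplete}, so $\dim Y\leq2$. If $\dim Y\leq2$, the affine system has a solution, so $\Sigma(\e)$ is solvable by Lemma~\ref{lemsound}, and the sentence is true. This proves hardness for $d=2$. For larger $d$, apply Proposition~\ref{susp} $d-2$ times.
\end{proof}

In particular, these problems are not in NP unless $\mathrm{NP}=\ER$. The construction also shows that coordinates cannot always be chosen rational, however the norm is chosen.

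\begin{cor}\label{corirr}
There is a finite metric space with integer distances that embeds isometrically into a normed plane, but not into $\Q^2$ under any norm on $\R^2$.
\end{cor}

\begin{proof}
Apply the reduction to the equation $y^2=2$. For an embedding into $\Q^2$, the change of coordinates in Lemma~\ref{lemsound} is rational, and so are the numbers $x_i$ in~\eqref{eqslide}. The quotient $Y/t$ from Lemma~\ref{lemsmall} would then be a rational square root of two.
\end{proof}

The next theorem answers the part of Question~\ref{que1} that concerns graphs.

\begin{thr}\label{main2}
For every fixed $d\geq4$, it is NP-hard to decide whether a connected unweighted graph has isometric dimension at most $d$.
\end{thr}

\begin{proof}
For fixed $d$, the graph in Definition~\ref{defG} has polynomial size. Apply Lemmas~\ref{lemconflict}, \ref{lemGyes} and~\ref{lemGno}.
\end{proof}

Our method does not settle the cases $d=2$ and $d=3$ for unweighted graphs.

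For Question~\ref{que2} we use a recent theorem of Fei, Minzer and Wang~\cite[Corollary~1.7]{FMW}, also proved in~\cite{OAI}: for every fixed $c\geq3$, it is NP-hard to distinguish $3$-colorable graphs from graphs that are not $c$-colorable. The preceding results do not depend on this theorem.

\begin{thr}\label{main3}
For every fixed $k\geq5$, it is NP-hard to distinguish finite metric spaces of isometric dimension at most $5$ from those of isometric dimension greater than $k$. Consequently, no algorithm as in Question~\ref{que2} exists unless $\mathrm{P}=\mathrm{NP}$.
\end{thr}

\begin{proof}
Given a graph $H$, construct $(Y,\rho)$ as in Definition~\ref{defY}. If $\rho$ is not a metric, replace $Y$ by a fixed space of dimension $k+1$. By Theorem~\ref{thrgapred}, the result has dimension at most $5$ if $H$ is $3$-colorable, and greater than $k$ if $H$ is not $5^k$-colorable. Apply the quoted theorem with $c=5^k$. For the last assertion, take $k$ greater than all of $5,\psi(0),\ldots,\psi(5)$.
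\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} M. Abrahamsen, A. Adamaszek, T. Miltzow, The art gallery problem is $\exists\mathbb{R}$-complete, \textit{J. ACM} 69 (2022), Article 4.

\bibitem{AM} M. Abrahamsen, T. Miltzow, Dynamic toolbox for ETRINV, arXiv:1912.08674.

\bibitem{AD} D. Avis, M. Deza, The cut cone, $L^1$ embeddability, complexity, and multicommodity flows, \textit{Networks} 21 (1991), 595--617.

\bibitem{BR} S. Basu, M.-F. Roy, Bounding the radii of balls meeting every connected component of semi-algebraic sets, \textit{J. Symbolic Comput.} 45 (2010), 1270--1279.

\bibitem{CCJ} B. N. Clark, C. J. Colbourn, D. S. Johnson, Unit disk graphs, \textit{Discrete Math.} 86 (1990), 165--177.

\bibitem{Edm} J. Edmonds, Embedding into $l_\infty^2$ is easy, embedding into $l_\infty^3$ is NP-complete, \textit{Discrete Comput. Geom.} 39 (2008), 747--765.

\bibitem{FMW} Y. Fei, D. Minzer, S. Wang, On the hardness of $4$-to-$1$ games with perfect completeness, arXiv:2610.12378.

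\bibitem{FN} S. L. Fitzpatrick, R. J. Nowakowski, The strong isometric dimension of finite reflexive graphs, \textit{Discuss. Math. Graph Theory} 20 (2000), 23--38.

\bibitem{GJS} M. R. Garey, D. S. Johnson, L. Stockmeyer, Some simplified NP-complete graph problems, \textit{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{HMRW} M. Hardt, R. Meka, P. Raghavendra, B. Weitz, Computational limits for matrix completion, \textit{Proc. 27th Conference on Learning Theory}, 2014, 703--725.

\bibitem{Levi} F. W. Levi, \"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns, \textit{Arch. Math.} 6 (1955), 369--370.

\bibitem{LLR} N. Linial, E. London, Y. Rabinovich, The geometry of graphs and some of its algorithmic applications, \textit{Combinatorica} 15 (1995), 215--245.

\bibitem{Mat} J. Matou\v{s}ek, On the distortion required for embedding finite metric spaces into normed spaces, \textit{Israel J. Math.} 93 (1996), 333--344.

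\bibitem{MS} J. Matou\v{s}ek, A. Sidiropoulos, Inapproximability for metric embeddings into $\mathbb{R}^d$, \textit{Trans. Amer. Math. Soc.} 362 (2010), 6341--6365.

\bibitem{Naor} A. Naor, Metric dimension reduction: a snapshot of the Ribe program, \textit{Proc. ICM 2018}, arXiv:1809.02376.

\bibitem{OAI} OpenAI, Hardness of finding large independent sets in three-colorable graphs, preprint, 2026, github.com/openai/math.

\bibitem{Saxe} J. B. Saxe, Embeddability of weighted graphs in $k$-space is strongly NP-hard, \textit{Proc. 17th Allerton Conference}, 1979, 480--489.

\bibitem{Sch} M. Schaefer, Realizability of graphs and linkages, in \textit{Thirty Essays on Geometric Graph Theory}, Springer, 2013, 461--482.

\bibitem{SCM} M. Schaefer, J. Cardinal, T. Miltzow, The existential theory of the reals as a complexity class: a compendium, arXiv:2407.18006.

\bibitem{Shi} Y. Shitov, The complexity of tropical matrix factorization, \textit{Adv. Math.} 254 (2014), 138--156.

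\bibitem{Val} L. G. Valiant, Universality considerations in VLSI circuits, \textit{IEEE Trans. Comput.} 30 (1981), 135--140.

\end{thebibliography}

\end{document}
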